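\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{note}{Note}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\numberwithin{equation}{section}

\title{Uniqueness and stability of electrical properties tomography
based on the measurable field components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the conductivity and the permittivity in the time-harmonic
Maxwell system from the internal data of magnetic resonance electrical properties
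tomography (EPT). A scanner sees only the rotating transverse components of the magnetic
field, whereas the existing theory either uses the whole field or drops its longitudinal
component from the equations. We prove uniqueness for the exact three-dimensional system.
Under a generic condition on the shape of the boundary at one point, the transmit
components of three randomly excited fields almost surely determine a smooth medium, with
no knowledge of its values anywhere. The proof rests on a Cauchy problem for the
coefficient and the unseen components together, and it also yields conditional H\"older and
Lipschitz estimates. With thirteen transmit--receive channels, the images on any open set
determine the medium there, even though the absolute phase, the proton density and the
illuminations are unknown.
\end{abstract}

\section{Introduction}

EPT is an imaging technique which uses an MRI scanner to map the conductivity $\sigma$ and
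the permittivity $\epsilon$ of tissue \cite{Haacke,Katscher,Seo,Leijsen}. The coils of the
scanner emit a field at the Larmor frequency $\omega$, and the tissue distorts it. The
distorted field tips the nuclear spins, so it can be read from the images. The electrical
properties serve both as a diagnostic contrast and to predict the heating of the patient.

\medskip
The reconstruction has two stages. The first extracts field maps from the images, and the
second, which is our subject, passes from these maps to the coefficients. Put
$\gamma=\omega^2\mu_0\epsilon+i\omega\mu_0\sigma$ and divide the electric field by
$i\omega\mu_0$. In a bounded domain $\Omega\subset\mathbb R^3$, the field excited by an
illumination $f$ solves
\begin{equation}\label{maxwell}
\left\{\begin{array}{ll}
\curl E=H,\quad \curl H=\gamma E&\text{in }\Omega,\\
\nu\times E=f&\text{on }\partial\Omega .
\end{array}\right.
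\end{equation}
We write $x=(x_1,x_2,z)$, with the $z$ axis along the static field of the scanner,
$H=(H^1,H^2,H^z)$ and $H^\pm=H^1\pm iH^2$. The classical problem of EPT is to find $\gamma$
from the transmit component $H^+$ \cite{Seo,Ammari}. These data are already idealized,
because the absolute phase of $H^+$ is not measured. At small flip angles, transmitting with
channel $j$ and receiving with channel $l$ produces the image $\rho H_j^+H_l^-$, where the
unknown factor $\rho$ contains the proton density \cite{Hoult}. The component $H^z$ is never
seen.

\medskip
If all three components of $H$ are given, then $\gamma$ is found by local formulas
\cite{Nachman,BalGuo,Alberti15}. The difficulty with $H^+$ is that it satisfies no closed
second order equation, since $\nabla\gamma$ couples it to $H^z$. Direct methods remove the
coupling by an approximation. Some treat $\gamma$ as locally constant
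\cite{Haacke,Katscher,Marques}. Others neglect the terms in $H^z$ \cite{Hafalir,Liu}, and as
far as we know the mathematical studies \cite{Ammari,Palamodov} concern this reduced model.
Local Maxwell tomography \cite{Sodickson} treats the missing quantities as further unknowns
in pointwise equations, and global Maxwell tomography \cite{Serralles} fits the full system
numerically. We know of no theorem which says that the measurable data determine $\gamma$
in the exact system \eqref{maxwell}. This is the question that we answer.

\medskip
Our plan comes from the work of Triki and Xue \cite{TrikiXue} on photoacoustic tomography with
partial data. They remove an unknown factor shared by several internal data, as in
\cite{BalRen,BalUhlmann}, and solve a pointwise linear system. The remaining coefficient
then satisfies a Cauchy problem, which they control by a Carleman inequality. Two obstacles
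appear in EPT: the linear system contains derivatives of the unseen fields, and the Cauchy
data of these fields are not measured. In Section~\ref{sec:main} we derive the linear system
and show that random illuminations make it nonsingular. In Section~\ref{sec:cauchy} we
overcome the first obstacle by a H\"older estimate for a coupled Cauchy problem. In
Section~\ref{sec:gamma} we overcome the second by showing that the missing Cauchy data reduce
to one holomorphic function, which must vanish if $\partial\Omega$ has a non-umbilic point with
horizontal tangent plane. This gives the main result, Theorem~\ref{thm:main}: the components
$H_1^+,H_2^+,H_3^+$ determine $\gamma$ among all smooth media, at any frequency, without
smallness and without boundary values of $\gamma$. Two fields suffice if $\gamma$ is known on
a small piece of the boundary. In Section~\ref{sec:local} we prove that the images
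$\rho H_j^+H_l^-$ of thirteen channels determine $\gamma$ locally, in any domain and with no
boundary information. Section~\ref{sec:examples} tests the hypotheses on explicit media.

\section{Local uniqueness and stability}\label{sec:main}

Let $\Omega$ be bounded and connected with $C^\infty$ boundary, and let
\[
\mathcal C=\{\gamma\in C^\infty(\overline\Omega)\ |\ \operatorname{Re}\gamma>0,\
\operatorname{Im}\gamma>0\text{ on }\overline\Omega\}.
\]
We fix a nonempty open set $\Gamma\subset\partial\Omega$ with
$\overline\Gamma\ne\partial\Omega$. Denote by $\cF$ the space of smooth complex tangent fields
on $\partial\Omega$ and by $\cF_\Gamma$ the subspace of those vanishing on $\Gamma$. The dot
product is bilinear.

We use the following classical facts \cite{Monk,AC14,Leis}. For $\gamma\in\mathcal C$ the form
$\int|\curl E|^2-\gamma|E|^2$ is coercive in modulus on $H_0(\curl)$. Problem \eqref{maxwell}
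has a unique solution, which depends continuously on $f\in\cF$ in
$C^\infty(\overline\Omega)$, and this regularity is local. A solution in a connected open set
vanishes if $\nu\times E=\nu\times H=0$ on a smooth open piece of the boundary.

Put $\partial_\pm=\partial_1\pm i\partial_2$, so that
$\Delta=\partial_+\partial_-+\partial_z^2$. For vectors $A,V$, and also for $A=\nabla$,
\begin{equation}\label{algebra}
\begin{gathered}
A\cdot V=\tfrac12(A^+V^-+A^-V^+)+A^zV^z,\\
(A\times V)^\pm=\pm i(A^zV^\pm-A^\pm V^z),\qquad
(A\times V)^z=\tfrac1{2i}(A^-V^+-A^+V^-).
\end{gathered}
\end{equation}
Every solution of \eqref{maxwell} satisfies $\div H=0$ and
\begin{equation}\label{helm}
(\Delta+\gamma)H=-\nabla\gamma\times E .
\end{equation}

Let $(E_j,H_j)$ and $(\tilde E_j,\tilde H_j)$, $j=1,\dots,N$, be fields in two media $\gamma$
and $\tilde\gamma$. The differences $q=\tilde\gamma-\gamma$, $Z_j=\tilde E_j-E_j$ and
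$W_j=\tilde H_j-H_j$ satisfy
\begin{gather}
\curl Z_j=W_j,\qquad \curl W_j=\tilde\gamma Z_j+qE_j,\label{diff1}\\
-\Delta W_j=\tilde\gamma W_j+\nabla\tilde\gamma\times Z_j+qH_j+\nabla q\times E_j.\label{diff2}
\end{gather}
We allow the data to contain a factor common to all channels, such as an unknown phase:
\[
S_j=mH_j^+,\qquad \tilde S_j=\tilde m\tilde H_j^+ ,
\]
where $m,\tilde m\in C^\infty(\overline\Omega)$ have no zeros. The classical data correspond to
$m=\tilde m=1$. With $\theta=m/\tilde m-1$ and $r_j=(\tilde S_j-S_j)/\tilde m$ we have
$W_j^+=\theta H_j^++r_j$. The $+$ component of \eqref{diff2} is therefore the linear system
\begin{equation}\label{linear}
H_j^+\,\Delta\theta+iE_j^+\,\partial_zq-iE_j^z\,\partial_+q=-\Delta r_j-R_j,\qquad j=1,\dots,N,
\end{equation}
where
\[
R_j=2\nabla\theta\cdot\nabla H_j^++\theta\Delta H_j^++\tilde\gamma W_j^+
+(\nabla\tilde\gamma\times Z_j)^++qH_j^+ .
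\]
The coefficients on the left depend on the first medium only. Let $M_2$ and $M_3$ be the
matrices with rows $(E_j^+,E_j^z)$ and $(H_j^+,E_j^+,E_j^z)$. In Section~\ref{sec:local} we also
need the matrix $M_{13}^+$ whose $j$th row is
\begin{equation}\label{thirteen}
\big(u,\ \partial_+u,\ \partial_-u,\ \partial_zu,\ \partial_z\partial_+u,\
\partial_z\partial_-u,\ \partial_z^2u,\ v,\ \partial_+v,\ \partial_zv,\ \partial_+^2v,\
\partial_z\partial_+v,\ p\big)
\end{equation}
with $u=H_j^+$, $v=H_j^-$, $p=\partial_+H_j^z$. The matrix $M_{13}^-$ is obtained by
exchanging the labels $+$ and $-$ everywhere.

Let $\mathcal X$ be $\cF$ or $\cF_\Gamma$. Choose a sequence $(f^{(n)})$ with dense span in
$\mathcal X$ and $\|f^{(n)}\|_{C^n}\le2^{-n}$. A \emph{random illumination in $\mathcal X$} is
the series $\sum_n\xi_nf^{(n)}$, where the $\xi_n$ are independent and uniform in the unit disc
of $\mathbb C$. Its law does not depend on the medium.

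\begin{theorem}\label{thm:rank}
Fix $\gamma\in\mathcal C$. Let $f_1,\dots,f_N$ be independent random illuminations, each in
$\cF$ or in $\cF_\Gamma$. The following statements hold almost surely.
\begin{itemize}
\item[(i)] Let $M$ be one of $M_2,M_3,M_{13}^\pm$, and let $k$ be its number of columns. If
$N=k$, the zeros of $\det M$ in $\Omega$ form a relatively closed one-dimensional submanifold,
possibly empty. If $N>k$, then $M$ has rank $k$ at every point of $\Omega$.
\item[(ii)] Let $N=3$, with $f_1,f_2$ drawn in $\cF_\Gamma$ and $f_3$ in $\cF$. On a dense
subset of $\Gamma$ the three numbers
\[
\nu\cdot E_1,\qquad \delta=H_1^+\,(\nu\cdot E_2)-H_2^+\,(\nu\cdot E_1),\qquad f_3^+
\]
are nonzero, and so are $\det M_3$ and $E_1^+E_3^z-E_1^zE_3^+$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $x\in\Omega$. We first show that the map from $f\in\cF_\Gamma$ to the corresponding row of
$M(x)$ is onto $\mathbb C^k$. By \eqref{algebra},
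\begin{equation}\label{Ecomp}
\gamma E^+=i(\partial_zu-p),\qquad \gamma E^z=\tfrac1{2i}(\partial_-u-\partial_+v),
\end{equation}
so it is enough to treat $M_{13}^+$. The case of $M_{13}^-$ is symmetric.

Consider polynomial fields $P$ with $\Delta P=0$ and $\div P=0$. Their components $P^\pm$ can be
arbitrary harmonic polynomials, because $\partial_z$ maps the harmonic polynomials onto
themselves. A multiple of $x_1$ can be added to $P^z$, which changes only the last entry of
\eqref{thirteen}. Moreover $\Delta$ is not a combination of the derivatives applied to $u$ in
\eqref{thirteen}, nor of those applied to $v$. Hence there are thirteen such fields whose matrix
$M_{13}^+(0)$ is invertible.

Let $P$ be one of them, let $r>0$ be small and put $\gamma_r(y)=\gamma(x+ry)$. Since
$\operatorname{Im}\gamma_r^{-1}<0$, there is a unique $Q\in H_0(\curl)$ on the unit ball with
\[
\curl\big(\gamma_r^{-1}\curl(P+Q)\big)=r^2(P+Q).
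\]
It is divergence free, so Friedrichs' inequality gives $\|Q\|\le C\|\curl Q\|$ in $L^2$. As
$\curl\curl P=0$,
\[
\int\gamma_r^{-1}|\curl Q|^2-r^2|Q|^2
=\int\big(\gamma(x)^{-1}-\gamma_r^{-1}\big)\curl P\cdot\curl\overline Q+r^2P\cdot\overline Q .
\]
The imaginary part yields $\|Q\|+\|\curl Q\|=O(r)$. We also have
$-\Delta Q=r^2\gamma_r(P+Q)+\gamma_r^{-1}\nabla\gamma_r\times\curl(P+Q)$, so interior elliptic
estimates give $Q\to0$ in $C^2$ near $0$. Undoing the scaling multiplies each column by a power
of $r$. For small $r$ we thus have thirteen Maxwell fields in $B(x,r)\Subset\Omega$ with
$M_{13}^+(x)$ invertible.

Next we approximate them by global fields. Let $B=B(x,r/2)$, and let $F\in L^2(B)^3$ satisfy
$\int_BF\cdot E=0$ for all solutions with $f\in\cF_\Gamma$. Solve $\curl\curl G-\gamma G=F$ with
$G\in H_0(\curl,\Omega)$. Green's formula gives $\int_{\partial\Omega}f\cdot\curl G=0$ for all
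$f\in\cF_\Gamma$. So $G$ has zero Cauchy data on $\partial\Omega\setminus\overline\Gamma$, and it
vanishes outside $\overline B$. It follows that $F$ annihilates every solution in $B(x,r)$. By
the Hahn--Banach theorem the local solutions are $L^2(B)$ limits of global ones. Electric fields
satisfy the elliptic system $\Delta E+\gamma E+\nabla(\gamma^{-1}\nabla\gamma\cdot E)=0$, so all
derivatives at $x$ converge too. This proves the surjectivity.

By density, each row map is already onto on the span of finitely many $f^{(n)}$, and it stays
onto for all points of a ball around $x$. Freeze the other random coefficients. On this ball $M$
is then a smooth function of the point and of finitely many parameters, affine and surjective
in the parameters. The complex $N\times k$ matrices of rank $l<k\le N$ form a manifold of real
codimension $2(N-l)(k-l)$. By the parametric transversality theorem, $M$ is transverse to all
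these manifolds for almost every value of the parameters. The codimension exceeds $3$ unless
$N=k=l+1$, in which case it is $2$. Fubini's theorem and a countable cover of $\Omega$ give (i).

For (ii), we claim that the map $\cF_\Gamma\ni f\mapsto(\nu\cdot E,H^+)(y)$ is onto $\mathbb C^2$
for a dense set of $y\in\Gamma$. Otherwise its rank is constant and at most one on some open
subset of $\Gamma$. On a smaller open subset there are then smooth functions
$(\alpha,\beta)\neq(0,0)$ such that $\alpha\,\nu\cdot\curl H+\beta H^+=0$ for all
$f\in\cF_\Gamma$. Let $e_T$ be the tangential part of $e=(1,i,0)$, which never vanishes. Since
$\nu\cdot H=\nu\cdot\curl E=0$ on $\Gamma$, we have $H^+=e_T\cdot H$ there. Integrating the
relation against a test function $\chi$ gives
\[
\int_{\partial\Omega}f'\cdot H=0,\qquad f'=\chi\beta e_T-\nu\times\nabla(\chi\alpha).
\]
Let $(E',H')$ be the field excited by $f'$. Both $\int_{\partial\Omega}f'\cdot H$ and
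$\int_{\partial\Omega}f\cdot H'$ equal $\int_\Omega H\cdot H'-\gamma E\cdot E'$. Hence $(E',H')$
has zero Cauchy data on $\partial\Omega\setminus\overline\Gamma$, and $f'=0$. As $\chi$ is
arbitrary, we get $\alpha=0$ and then $\beta=0$. This contradiction proves the claim.

Take a countable dense set of such points $y$. At each of them the vectors
$(\nu\cdot E_j,H_j^+)$, $j=1,2$, and the number $f_3^+$ are independent and have absolutely
continuous laws. So the three numbers in (ii) are almost surely nonzero. Finally
$E_j=(\nu\cdot E_j)\nu$ on $\Gamma$ for $j=1,2$, and $\nu^+E_3^z-\nu^zE_3^+=if_3^+$. Therefore
$\det M_3=i\delta f_3^+$ and $E_1^+E_3^z-E_1^zE_3^+=i(\nu\cdot E_1)f_3^+$.
\end{proof}

\begin{note}
For scalar equations, rank conditions were obtained from Runge approximation and genericity by
Alberti and Capdeboscq \cite{AC22}, and from random boundary values by Alberti
\cite{Alberti22}. Here the determinants are complex, so they vanish only on curves. Removing
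these curves from a connected open set leaves it connected and dense, and we can continue
around them.
\end{note}

Put $\cD q=(\partial_+q,\partial_zq)$, $U=(W_1,\dots,W_N,\theta)$ and $F=\sum_j|\Delta r_j|$.
Consider a compact set on which $M_3$ has rank three, or assume that $\theta\equiv0$ and that
$M_2$ has rank two there. We express $Z_j$ through $\curl W_j$ and $q$ by \eqref{diff1}, solve
\eqref{linear}, and use \eqref{diff2}. For some constant $K$ this gives
\begin{equation}\label{system}
\left\{\begin{array}{l}
|\Delta U|\le K\big(|\nabla q|+|q|+|\nabla U|+|U|+F\big),\\[2pt]
|\cD q|\le K\big(|q|+|\nabla U|+|U|+F\big).
\end{array}\right.
\end{equation}
The constant depends on the second medium only through the $C^1$ norm of $\tilde\gamma$ and a
lower bound for $|\tilde\gamma|$.

\subsection{H\"older stability of the coupled Cauchy problem}\label{sec:cauchy}

The terms $\nabla q$ in the first line of \eqref{system} and $\nabla U$ in the second use up all
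the powers of the usual Carleman parameter. We absorb them with a second large parameter, a
known device for coupled systems \cite{EllerIsakov}. Unique continuation for redundant systems in
hybrid imaging was studied by Bal \cite{Bal}.

Let $A$ be a bounded smooth domain, and let $\psi\in C^\infty(\overline A)$ satisfy $\psi\ge0$
and $\nabla\psi\ne0$ on $\overline A$. Put $\varphi=e^{\lambda\psi}$ and $s=\tau\lambda\varphi$.
The following inequality is standard; see \cite{Choulli} or \cite[Proposition 2.1]{TrikiXue}.

\begin{proposition}[Carleman inequality]\label{prop:carleman}
There are $C,\lambda_0,\tau_0\ge1$, depending only on $A$ and $\psi$, such that
\[
\lambda\int_A\big(s^3|v|^2+s|\nabla v|^2\big)e^{2\tau\varphi}
\le C\int_A|\Delta v|^2e^{2\tau\varphi}
\]
for $v\in H^2_0(A)$, $\lambda\ge\lambda_0$ and $\tau\ge\tau_0$.
\end{proposition}

We need a companion for $\cD$. It follows from the commutator identity familiar from the
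$\bar\partial$ equation \cite{Hormander}.

\begin{lemma}\label{lem:first}
After increasing $C$ and $\lambda_0$, we have for $q\in H^1_0(A)$, $\lambda\ge\lambda_0$ and
$\tau\ge1$
\[
\lambda\int_A\big(s^2|q|^2+|\nabla q|^2\big)e^{2\tau\varphi}
\le C\int_As\,|\cD q|^2e^{2\tau\varphi}.
\]
\end{lemma}

\begin{proof}
We may take $q\in C_c^\infty(A)$. For real smooth $\Phi$, the operators
$T_1=\partial_+-(\partial_+\Phi)$ and $T_2=\partial_z-(\partial_z\Phi)$ satisfy
$[T_1^*,T_1]+[T_2^*,T_2]=2\Delta\Phi$. Applying $\|T_lw\|^2\ge([T_l^*,T_l]w,w)$ to $w=e^\Phi q$
gives
\[
\int|\cD q|^2e^{2\Phi}\ge2\int\Delta\Phi\,|q|^2e^{2\Phi}.
\]
Choose $\Phi$ with $e^{2\Phi}=se^{2\tau\varphi}$. Since $s\ge\lambda$, we have
$\Delta\Phi=\lambda s|\nabla\psi|^2+(s+\lambda/2)\Delta\psi\ge c\lambda s$ for large $\lambda$.
This bounds the term with $s^2|q|^2$. Plancherel's theorem gives $\|\nabla w\|=\|\cD w\|$ for
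$w=e^{\tau\varphi}q$, and hence
\[
\int|\nabla q|^2e^{2\tau\varphi}\le C\int\big(|\cD q|^2+s^2|q|^2\big)e^{2\tau\varphi}.
\]
Multiply by $\lambda$ and use $\lambda\le s$ and the first bound.
\end{proof}

For an open set $\cO$ we write $\cN(\cO)=\|U\|_{H^1(\cO)}+\|q\|_{H^1(\cO)}$.

\begin{theorem}\label{thm:cauchy}
Let $\cO\subset\mathbb R^3$ be bounded, open and connected. Let $B\subset\cO$ be a ball,
$\cO'\Subset\cO$ an open set and $K>0$. There are $C>0$ and $\alpha\in(0,1)$ such that, whenever
$U\in H^2(\cO)$, $q\in H^1(\cO)$ and $0\le F\in L^2(\cO)$ satisfy \eqref{system} almost
everywhere,
\[
\cN(\cO')\le C\big(\cN(B)+\|F\|_{L^2(\cO)}\big)^\alpha
\big(\cN(\cO)+\|F\|_{L^2(\cO)}\big)^{1-\alpha}.
\]
In particular, if $F=0$ and $(U,q)$ vanishes in $B$, then it vanishes in $\cO$.
\end{theorem}

\begin{proof}
Let $B(y,4R)\subset\cO$. Take $A=\{R/2<|x-y|<4R\}$ and $\psi=16R^2-|x-y|^2$. Let
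$\chi\in C_c^\infty(A;[0,1])$ equal $1$ on $A'=\{R\le|x-y|\le3R\}$. The pair $(\chi U,\chi q)$
satisfies \eqref{system} with $F$ replaced by
\[
G=F+C\,\mathbf 1_{A\setminus A'}\big(|U|+|\nabla U|+|q|\big).
\]
Define
\[
I=\int_A\big(s^3|\chi U|^2+s|\nabla(\chi U)|^2+s^2|\chi q|^2+|\nabla(\chi q)|^2\big)
e^{2\tau\varphi}.
\]
We add Proposition~\ref{prop:carleman} and Lemma~\ref{lem:first}. Since $s\ge1$, and since the
second line of \eqref{system} has no $\nabla q$ on its right, we get
\[
\lambda I\le C\int_A\big(|\Delta(\chi U)|^2+s|\cD(\chi q)|^2\big)e^{2\tau\varphi}
\le C'K^2I+C'K^2\int_AsG^2e^{2\tau\varphi},
\]
with $C'$ independent of $\lambda$ and $\tau$. Fix $\lambda\ge\max(\lambda_0,2C'K^2)$. Then
$I\le\int_AsG^2e^{2\tau\varphi}$.

Put $\mathcal A=\cN(\cO)+\|F\|$ and $\mathcal B=\cN(B(y,R))+\|F\|$. The weight $\varphi$ is a
strictly decreasing function of $|x-y|$. We compare its values at the radii $R/2$, $2R$ and $3R$,
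and absorb the factor $s$ into the exponentials. This gives constants $a,b>0$ such that
\[
\cN(B(y,2R))+\|F\|\le C\big(e^{-a\tau}\mathcal A+e^{b\tau}\mathcal B\big),\qquad\tau\ge\tau_0 .
\]
Take $\tau=\tau_0+(a+b)^{-1}\ln(\mathcal A/\mathcal B)$, or let $\tau\to\infty$ if
$\mathcal B=0$. We obtain
\begin{equation}\label{threeball}
\cN(B(y,2R))+\|F\|\le C\,\mathcal B^{a/(a+b)}\mathcal A^{b/(a+b)} .
\end{equation}
If $|y'-y|\le R$, then $B(y',R)\subset B(y,2R)$, so \eqref{threeball} can be iterated along a
chain of balls. For small $R$, finitely many such chains starting in $B$ cover $\cO'$.
\end{proof}

\subsection{Uniqueness and stability to reconstruct $\gamma$ from the transmit field}
\label{sec:gamma}

The first consequence is that the data carry the knowledge of a small reference ball to the
rest of the imaged region. No boundary condition is involved.

\begin{theorem}\label{thm:holder}
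Fix $\gamma\in\mathcal C$, the fields $(E_j,H_j)$ and the factor $m$. Let $B$, $\cO'$ and
$\cO\Subset\Omega$ be as in Theorem~\ref{thm:cauchy}. Assume that $M_3$ has rank three on
$\overline\cO$, or that $\tilde m=m$ and $M_2$ has rank two on $\overline\cO$. For every $K_0$
there are $C>0$ and $\alpha\in(0,1)$ such that the prior bound
\[
\|\tilde\gamma\|_{C^1(\overline\cO)}+\|1/\tilde\gamma\|_{C(\overline\cO)}
+\|1/\tilde m\|_{C^2(\overline\cO)}+\sum_j\|\tilde H_j\|_{H^1(\cO)}\le K_0
\]
implies
\[
\|\tilde\gamma-\gamma\|_{H^1(\cO')}\le\cN(\cO')
\le C\Big(\cN(B)+\sum_j\|\tilde S_j-S_j\|_{H^2(\cO)}\Big)^\alpha .
\]
\end{theorem}

\begin{proof}
The prior bound controls $\cN(\cO)$ and the constant in \eqref{system}. It also gives
$\|F\|\le C\sum_j\|\tilde S_j-S_j\|_{H^2(\cO)}$. If this sum is at most one we apply
Theorem~\ref{thm:cauchy}. Otherwise the bound on $\cN(\cO)$ suffices.
\end{proof}

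By Theorem~\ref{thm:rank}, the rank assumption holds for all $\cO\Subset\Omega$ with four random
illuminations, or with three if $\tilde m=m$. However, $\cN(B)$ contains the unseen components.
To dispense with it we make a geometric assumption.
\begin{itemize}
\item[\textbf{(G)}] At some point $x^\star\in\Gamma$ the normal is parallel to the $z$ axis and
the two principal curvatures of $\partial\Omega$ are different.
\end{itemize}
The normal is always vertical at a highest point of $\partial\Omega$, and the curvatures there can
be made different by an arbitrarily small perturbation of the domain. The patch $\Gamma$ may be
as small as we wish.

\begin{lemma}\label{lem:boundary}
Assume \textup{(G)}. Let $W$ be smooth in $\overline\Omega$ near $x^\star$, with $\div W=0$.
Suppose that on $\Gamma$ near $x^\star$
\[
W^+=0,\qquad\nabla W^+=0,\qquad\nu\cdot W=0,\qquad\nu\times\curl W=0 .
\]
Then $W=0$ and $\nabla W=0$ on $\Gamma$ near $x^\star$.
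\end{lemma}

\begin{proof}
Take $x^\star=0$ and write $\Gamma$ as a graph $z=\eta(x_1,x_2)$ over a small disc, with normal
$n=(-\partial_1\eta,-\partial_2\eta,1)$. Condition (G) says that $\nabla\eta(0)=0$ and
\[
\partial_+^2\eta(0)=\big(\partial_1^2\eta-\partial_2^2\eta+2i\partial_1\partial_2\eta\big)(0)\ne0 .
\]
Let $h$ and $w$ be the restrictions of $W^z$ and $W^-$ to the graph, as functions of
$\zeta=x_1+ix_2$. From \eqref{algebra}, $\div W=0$ and $\nabla W^+=0$ we get on $\Gamma$
\[
(\curl W)^+=-i\partial_+W^z,\qquad(\curl W)^z=-i\partial_zW^z .
\]
Consequently
\[
0=(n\times\curl W)^+=\partial_+W^z+(\partial_+\eta)\partial_zW^z=\partial_+h ,
\]
which means that $h$ is holomorphic. On the other hand, $n\cdot W=0$ reads
\begin{equation}\label{divisible}
2h=(\partial_+\eta)\,w .
\end{equation}
The linear part of $\partial_+\eta$ is $c_1\zeta+c_2\bar\zeta$, where
$c_2=\frac12\partial_+^2\eta(0)\neq0$. If $h\not\equiv0$, its Taylor series starts with some
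$c\zeta^k$, $c\neq0$. Comparing the lowest homogeneous terms in \eqref{divisible} shows that
$c_1\zeta+c_2\bar\zeta$ divides $\zeta^k$ in $\mathbb C[\zeta,\bar\zeta]$, which is false. So
$h=0$. Near $0$ the zero set of $\partial_+\eta$ has empty interior, hence $w=0$ as well.

Thus $W$ and its tangential derivatives vanish on $\Gamma$ near $x^\star$. There $\div W=0$ becomes
$\nu\cdot\partial_\nu W=0$, and $\nu\times\curl W=0$ becomes
$\nu\times(\nu\times\partial_\nu W)=0$. Hence $\partial_\nu W=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume \textup{(G)} and fix $\gamma\in\mathcal C$. Let $f_1,f_2$ be random in $\cF_\Gamma$ and
$f_3$ random in $\cF$, all independent. Almost surely the following holds.

Let $\Omega'\subset\Omega$ be any connected open set containing all points of $\Omega$ close to
$x^\star$. Let $\tilde\gamma\in\mathcal C$ be any medium, excited by any $\tilde f_j\in\cF$ with
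$\tilde f_j=f_j$ on $\Gamma$. Then $\tilde\gamma=\gamma$ in $\Omega'$ in each of the following
cases.
\begin{itemize}
\item[(a)] $\tilde H_j^+=H_j^+$ in $\Omega'$ for $j=1,2,3$.
\item[(b)] $\tilde H_j^+=H_j^+$ in $\Omega'$ for $j=1,3$, and $\tilde\gamma=\gamma$ on $\Gamma$.
\item[(c)] $\tilde m\tilde H_j^+=mH_j^+$ in $\Omega'$ for $j=1,2,3$, and
$(\tilde\gamma,\tilde m,\partial_\nu\tilde m)=(\gamma,m,\partial_\nu m)$ on $\Gamma$.
\end{itemize}
Moreover $(\tilde E_j,\tilde H_j)=(E_j,H_j)$ in $\Omega'$ for the channels used, and
$\tilde m=m$ in $\Omega'$ in case \textup{(c)}.
\end{theorem}

\begin{proof}
We assume the conclusions of Theorem~\ref{thm:rank} for the triple and for the pair $(f_1,f_3)$.
This event has probability one and does not depend on $\tilde\gamma$. All identities on $\Gamma$
below are meant near $x^\star$. For the channels used we have $W_j^+=\theta H_j^+$, where
$\theta\equiv0$ in (a) and (b), while $\theta$ and $\nabla\theta$ vanish on $\Gamma$ in (c). Since
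$\nu\times Z_j=0$ on $\Gamma$, \eqref{diff1} gives
\begin{equation}\label{onGamma}
W_j^+=0,\qquad\nabla W_j^+=0,\qquad\nu\cdot W_j=0,\qquad\nu\times\curl W_j=qf_j
\qquad\text{on }\Gamma .
\end{equation}

We first show that $q=0$ on $\Gamma$ in case (a) too. For $j=1,2$ we have $f_j=0$ on $\Gamma$, so
Lemma~\ref{lem:boundary} applies and gives $\curl W_j=0$ there. In other words
\[
\tilde\gamma\tilde E_j=\gamma E_j=\gamma\,(\nu\cdot E_j)\,\nu\qquad\text{on }\Gamma .
\]
Subtract the $+$ components of \eqref{helm} for the two media. As $\tilde H_j^+=H_j^+$ in
$\Omega'$, the Laplacians cancel up to the boundary, and on $\Gamma$
\[
q\,H_j^+=\kappa\,(\nu\cdot E_j),\quad j=1,2,\qquad
\kappa=\gamma\Big(\Big(\frac{\nabla\gamma}{\gamma}-\frac{\nabla\tilde\gamma}{\tilde\gamma}\Big)
\times\nu\Big)^+ .
\]
Eliminating $\kappa$ gives $q\delta=0$. By Theorem~\ref{thm:rank}(ii) and continuity, $q=0$ on
$\Gamma$.

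In all three cases, \eqref{onGamma} and Lemma~\ref{lem:boundary} now show that $U$, $\nabla U$ and
$q$ vanish on $\Gamma$. Let $M$ be $M_3$ in cases (a) and (c), and the matrix $M_2$ of channels
$1$ and $3$ in case (b). Choose $y\in\Gamma$ near $x^\star$ with $\det M(y)\ne0$, and a small ball
$B_y$ around it. Extended by zero outside $\Omega$, the functions $U$ and $q$ belong to
$H^2(B_y)$ and $H^1(B_y)$ and satisfy \eqref{system} with $F=0$. By Theorem~\ref{thm:cauchy} they
vanish in $B_y$.

The open set $\Omega'\cap\{\det M\ne0\}$ is connected and dense in $\Omega'$, by
Theorem~\ref{thm:rank}(i), and \eqref{system} holds on its compact subsets with $F=0$. So
Theorem~\ref{thm:cauchy} gives $U=0$ and $q=0$ on this set, and by continuity in $\Omega'$.
Finally $Z_j=0$ by \eqref{diff1}.
\end{proof}

If the medium is known near the boundary, we get a Lipschitz estimate in terms of the data alone.

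\begin{corollary}\label{cor:lip}
Assume \textup{(G)}. Fix $\gamma\in\mathcal C$ and illuminations for which $M_2$ has rank two
in $\Omega$, as is almost surely the case for three random ones. Let $\mathcal K\subset\Omega$ be
compact and $K_0>1$. There is $C$ such that
\[
\|\tilde\gamma-\gamma\|_{H^1(\Omega)}\le C\sum_j\|\tilde H_j^+-H_j^+\|_{H^2(\Omega)}
\]
for all $\tilde\gamma\in\mathcal C$, excited by the same illuminations, with $\tilde\gamma=\gamma$
outside $\mathcal K$, $\|\tilde\gamma\|_{C^2(\overline\Omega)}\le K_0$ and
$\operatorname{Im}\tilde\gamma\ge1/K_0$.
\end{corollary}

\begin{proof}
We use the usual compactness argument. Suppose that the estimate fails along a sequence
$\tilde\gamma_n$, and divide the differences by $\|\tilde\gamma_n-\gamma\|_{H^1}$. We get solutions
$(q_n,Z_{jn},W_{jn})$ of \eqref{diff1}, with coefficient $\tilde\gamma_n$, such that
$\operatorname{supp}q_n\subset\mathcal K$, $\|q_n\|_{H^1}=1$ and $W_{jn}^+\to0$ in $H^2$. Along a
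subsequence $\tilde\gamma_n\to\gamma_\infty$ in $C^1$, and $q_n\to q$ in $L^2$ and weakly in $H^1$.
The fields $Z_{jn}\in H_0(\curl)$ solve the uniformly coercive problems
$\curl\curl Z-\tilde\gamma_nZ=q_nE_j$, so they converge in $H(\curl)$.

The limit satisfies \eqref{diff1} and \eqref{diff2} with coefficient $\gamma_\infty$, and
$W_j^+=0$. Hence $W_j\in H^2_{\rm loc}(\Omega)$, and \eqref{system} holds on compact subsets with
$\theta=F=0$. Near $\partial\Omega$ the pair $(Z_j,W_j)$ is a Maxwell field for $\gamma$ with
$\nu\times Z_j=0$, so it is smooth up to the boundary. By Lemma~\ref{lem:boundary} its Cauchy datavanish near $x^\star$, and so it vanishes near $x^\star$. Theorem~\ref{thm:cauchy} gives $q=0$ and
$W_j=0$ in $\Omega$, whence $Z_j=0$. Now Plancherel's theorem and \eqref{linear} on $\mathcal K$
give, with $L^2$ norms unless indicated,
\[
\|\nabla q_n\|=\|\cD q_n\|\le C\|q_n\|+C\sum_j\big(\|Z_{jn}\|+\|W_{jn}^+\|_{H^2}\big)\to0 .
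\]
This contradicts $\|q_n\|_{H^1}=1$.
\end{proof}

\begin{note}
Theorem~\ref{thm:main} uses the internal data only in $\Omega'$, and the illuminations have to be
known only on $\Gamma$. The exceptional set of illuminations may depend on $\gamma$. The constant
in Corollary~\ref{cor:lip} is not explicit.
\end{note}

\subsection{Uniqueness to reconstruct $\gamma$ and $\rho$ from the images}\label{sec:local}

We now assume that every channel also receives. The quotients $H_j^+/H_1^+$ and $H_l^-/H_1^-$ are
then known, and all boundary information becomes unnecessary. The use of transmit and receive
data together to eliminate the phase and the proton density was proposed in \cite{Sodickson}.

\begin{theorem}\label{thm:local}
Let $\gamma\in\mathcal C$ and let $\cO\subset\Omega$ be open and connected. Assume that $M_{13}^+$
and $M_{13}^-$ have rank thirteen on a dense connected open subset of $\cO$. For thirteen random
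illuminations this holds almost surely, for all $\cO$ at once. Let $(\tilde E_j,\tilde H_j)$ be any
smooth Maxwell fields in $\cO$ for a smooth coefficient $\tilde\gamma$ without zeros, and let
$\rho,\tilde\rho$ be continuous complex functions without zeros. If
\[
\tilde\rho\,\tilde H_j^+\tilde H_l^-=\rho\,H_j^+H_l^-\quad\text{in }\cO\text{ for all }j,l,
\]
then $\tilde\gamma=\gamma$ in $\cO$ and $\tilde\rho/\rho$ is constant.
\end{theorem}

\begin{proof}
We work on the given dense connected subset, and we use the notation $u,v,p$ of \eqref{thirteen},
without the channel index. The vectors $(H_j^+)_j$ and $(H_l^-)_l$ are nonzero. The equality of
the two rank one matrices therefore means that
\[
\tilde u=au,\qquad\tilde v=bv,\qquad ab=\rho/\tilde\rho,
\]
with smooth functions $a,b$ common to all channels. It suffices to prove that $q=0$ and
$\nabla a=\nabla b=0$ on a dense set.

Put $g=\nabla\gamma/\gamma$. From \eqref{helm}, \eqref{Ecomp} and $\div H=0$ we have
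\begin{align}
(\Delta+\gamma)u&=g^z(\partial_zu-p)+\tfrac12g^+(\partial_-u-\partial_+v),\label{eq:u}\\
2\partial_zp&=-\partial_+\partial_-u-\partial_+^2v.\label{eq:p}
\end{align}
These equations remain true when $+$ and $-$ are exchanged everywhere. So each identity derived
below has a mirror identity, in which $a$ and $b$ are exchanged too. Write \eqref{eq:u} for the
second medium, and eliminate $\Delta u$ by \eqref{eq:u} for the first. This gives
\begin{equation}\label{eq:ptilde}
\begin{aligned}
\tilde g^z\tilde p={}&ag^z\,p+\big[a(\tilde g^z-g^z)-2\partial_za\big]\partial_zu
-(\partial_-a)\,\partial_+u+\big[\tfrac a2(\tilde g^+-g^+)-\partial_+a\big]\partial_-u\\
&+\big[\tilde g^z\partial_za+\tfrac12\tilde g^+\partial_-a-\Delta a-qa\big]u
+\tfrac12(ag^+-b\tilde g^+)\,\partial_+v-\tfrac12\tilde g^+(\partial_+b)\,v .
\end{aligned}
\end{equation}
By the rank assumption, a linear relation between the entries of \eqref{thirteen} that holds for
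all channels has zero coefficients.

Consider first an open set on which $\tilde g^z\equiv0$. Then \eqref{eq:ptilde} is such a relation.
The coefficients of $p$, $\partial_zu$ and $\partial_+u$ give $g^z=0$, $\partial_za=0$ and
$\partial_-a=0$. Hence $\Delta a=0$, and the coefficient of $u$ gives $q=0$. Then $\tilde g=g$, and
the coefficient of $\partial_-u$ gives $\partial_+a=0$. The mirror argument gives $\nabla b=0$.

Consider next the open set on which $\tilde g^z\ne0$. There \eqref{eq:ptilde} takes the form
\[
\tilde p=\beta p+\mathsf Au+\mathsf Bv,\qquad
\mathsf A=A_z\partial_z+A_+\partial_++A_-\partial_-+A_0,\qquad\mathsf B=B_1\partial_++B_0,
\]
with smooth coefficients common to all channels. Insert this into \eqref{eq:p} for the second
medium, and use \eqref{eq:p} for the first:
\begin{multline*}
2(\partial_z\beta)p+(a-\beta)\,\partial_+\partial_-u+(b-\beta)\,\partial_+^2v
+2\partial_z(\mathsf Au)+2\partial_z(\mathsf Bv)\\
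+(\partial_+a)\partial_-u+(\partial_-a)\partial_+u+(\partial_+\partial_-a)u
+2(\partial_+b)\partial_+v+(\partial_+^2b)v=0 .
\end{multline*}
By \eqref{eq:u} we may substitute
\[
\partial_+\partial_-u=-\partial_z^2u-\gamma u+g^z(\partial_zu-p)
+\tfrac12g^+(\partial_-u-\partial_+v),
\]
and then only the entries of \eqref{thirteen} remain. Put $d=a-b$. The coefficients of
$\partial_+^2v$, $\partial_z\partial_+v$, $\partial_zv$, $\partial_z\partial_\pm u$ and
$\partial_z^2u$ give
\[
\beta=b,\qquad B_1=B_0=0,\qquad A_\pm=0,\qquad2A_z=d .
\]
Those of $\partial_+u$, $p$, $\partial_zu$ and $u$ then give, in this order,
\[
\partial_-a=0,\qquad2\partial_zb=dg^z,\qquad2A_0=-\partial_zd-dg^z,\qquad2\partial_zA_0=\gamma d .
\]
The mirror images of the first two identities are $\partial_+b=0$ and $2\partial_za=-dg^z$. So
$\partial_zd=-dg^z$, whence $A_0=0$, and $d=0$ because $\gamma\ne0$. Thus $a=b$ and $\nabla a=0$.
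The coefficient of $u$ in \eqref{eq:ptilde} now reads $-qa=\tilde g^zA_0=0$, so $q=0$.

The interior of $\{\tilde g^z=0\}$ and the set $\{\tilde g^z\ne0\}$ have dense union, which
completes the proof.
\end{proof}

\section{Explicit examples}\label{sec:examples}

In this section we give three exact solutions which show the role of the hypotheses. In all of
them $\gamma=k^2\in\mathcal C$ is constant.

\subsection{A single plane wave}

Let $E=(e^{ikz},0,0)$. For a small smooth function $h$ put
\[
\tilde E=\big(e^{ikz}+h(x_1),0,0\big),\qquad\tilde\gamma=\frac{\gamma}{1+h(x_1)e^{-ikz}} .
\]
Then $\curl\tilde E=\curl E$ and $\tilde\gamma\tilde E=\gamma E$, so the two media carry the same
magnetic field. If $\Gamma$ is small, we can choose $h$ so that the media and the fields agree near
$\Gamma$ but not in all of $\Omega$. Thus one channel may fail in the setting of
Theorem~\ref{thm:main}(b), even if its field has no zeros and all three components of $H$ are
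known. The example does not decide the case of one random illumination.

\subsection{Layered medium}

The equation $w''+\gamma w=1/w$ has the constant solution $w=1/k$. Let $w(z)$ be a nonconstant
solution with nearby initial data, so that $\tilde\gamma=w^{-2}\in\mathcal C$. For any solution of
$(\Delta+\gamma)\phi=0$ put
\[
H=(\partial_2\phi,-\partial_1\phi,0),\qquad\tilde H=H/w .
\]
Then $H$ is a magnetic field for $\gamma$. With $\Phi=\phi/w$ and $e_z=(0,0,1)$ we have
$\tilde H=\curl(\Phi e_z)$ and
\[
\curl(w^2\curl\tilde H)=-\curl\big(\div(w^2\nabla\Phi)\,e_z\big),\qquad
-\div(w^2\nabla\Phi)=(w''+\gamma w)\phi=\Phi .
\]
So $\tilde H$ is a magnetic field for $\tilde\gamma$. With $\tilde m=wm$ and $\tilde\rho=w^2\rho$,
all the data agree, for infinitely many channels. Hence the rank condition in
Theorem~\ref{thm:local} cannot be replaced by linear independence of the channels.

For $\phi=e^{i\xi\cdot x}$ with $\xi\cdot\xi=\gamma$ and $\xi^+\neq0$, the row of $M_3$ is a
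nonzero multiple of $(\gamma,-\xi^z,\xi^-)$. Three suitable waves therefore make $M_3$ invertible
everywhere. So the term $\cN(B)$ cannot be omitted from Theorem~\ref{thm:holder}.

\subsection{The ball}

Let $e=(1,i,0)$. Let $\phi(|x|)$ be the radial solution of $(\Delta+\gamma)\phi=0$ away from the
origin with $\phi(1)=1$ and $\phi'(1)=-\gamma$. The magnetic field $W=\nabla\phi\times e$ satisfies
$W^+=e\cdot W\equiv0$, and it is tangent to the unit sphere. The tangential part of
$\curl W=\nabla(e\cdot\nabla\phi)+\gamma\phi e$ on this sphere is
$(\phi'(1)+\gamma\phi(1))e_T=0$. Yet $W\neq0$ there. So Lemma~\ref{lem:boundary} is false for the
ball, where (G) fails. We do not know whether the uniqueness of $\gamma$ in
Theorem~\ref{thm:main} survives in this case. Theorem~\ref{thm:local} applies to the ball as to
any other domain.

\section{Conclusion}

We have shown that the measurable components of the magnetic field determine a smooth conductivity
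and permittivity in the exact three-dimensional Maxwell system. Under condition (G), three
transmit fields suffice, and the recovery is Lipschitz stable when the medium is known near the
boundary. Thirteen transmit--receive channels suffice locally, with unknown phase, proton density
and illuminations.

\medskip
We do not claim that these numbers of channels are minimal. The cases of a single random transmit
field and of discontinuous media remain open, and we have not tested a reconstruction numerically.

\end{document}
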